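# Quantum two-sample tests for high-dimensional data: the optimal separation rate for every covariance spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tests for the equality of two high-dimensional means when the data can be queried in quantum superposition. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the sum of the two covariance matrices. We show that the smallest squared distance between Gaussian means that can be detected with $n$ queries is of order $n^{-2}\sum_{j\le n}\lambda_j+n^{-3/2}(\sum_{j>n}\lambda_j^2)^{1/2}$, with constants free of the dimension and the spectrum. The lower bound follows from an inequality for the second derivatives of the power function of any quantum test. We construct a test that attains the rate without knowing the covariance matrices, for all populations of bounded kurtosis. In particular, testing the mean of $N_p(\mu,I_p)$ at distance $\varepsilon$ has quantum query complexity $\Theta(\min\{p^{1/2}/\varepsilon,\ p^{1/3}/\varepsilon^{4/3}\})$.

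## 1. Introduction

When observations come from a simulator or a large stored table, a quantum computer can access them in superposition. A scalar mean can then be estimated from $n$ queries with error of order $1/n$ (Kothari and O'Donnell (2023)). Much less is known when the dimension $p$ is large relative to $n$.

Let $\pi_1,\pi_2$ be populations on $\mathbb R^p$ with means $\mu_i$ and covariance matrices $\Sigma_i$. Put $\mu=\mu_1-\mu_2$, and assume that $\Sigma=\Sigma_1+\Sigma_2$ is positive definite. Write $\Sigma=\sum_{j=1}^p\lambda_jh_jh_j^T$ with orthonormal $h_j$ and $\lambda_1\ge\cdots\ge\lambda_p$. Set $\lambda_j=0$ for $j>p$, $\Psi_k=\sum_{j>k}\lambda_j^2$ and $H_k=[h_1,\dots,h_{\min(k,p)}]$. Our problem is
$$H_0:\mu=0\quad\text{vs.}\quad H_1:\|\mu\|\ge\varepsilon. \tag{1.1}$$
Taking $\pi_2$ to be the point mass at $0$ gives the one-sample problem. We use $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_*$ for the nuclear norm.

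The classical theory of (1.1) is well developed. Bai and Saranadasa (1996) and Chen and Qin (2010) proposed tests based on unbiased estimates of $\|\mu\|^2$. With $n$ Gaussian observations the optimal order of $\varepsilon^2$ is $\|\Sigma\|_F/n$; see Baraud (2002), Laurent, Loubes and Marteau (2012) and Blanchard and Fermanian (2023). Aoshima and Yata (2018) treated a fixed number of strongly spiked eigenvalues by removing their estimated eigenstructure from the statistic.

In the quantum setting, Cornelissen, Hamoudi and Jerbi (2022) estimated a mean vector with error $\tilde O\{(p\operatorname{tr}\Sigma)^{1/2}/n\}$ for $n\ge p$. They also showed that there is no worst-case speed-up for $n\le p$. When $\Sigma=I_p$, their estimator solves (1.1) with $\tilde O(p/\varepsilon)$ queries. In the other direction, sample-to-query lifting (Tang, Wright and Zhandry (2025); Chen, Wang and Zhang (2025)) bounds the number of calls to a sampler below by the square root of the classical sample size, which here gives $p^{1/4}/\varepsilon$.

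The closest work concerns uniformity testing on $p$ points. Canonne, Kothari and O'Donnell (2025), together with Luo, Wang and Li (2024), obtained $O(\min\{p^{1/2}/\varepsilon,p^{1/3}/\varepsilon^{4/3}\})$ queries, and the former conjectured that this is optimal. As far as we know, the order of the quantum query complexity of (1.1) has not been determined, even for $\Sigma=I_p$.

We determine it for every $\Sigma$. The optimal order of $\varepsilon^2$ is
$$\rho_n(\Sigma)=\frac{K}{n^2},\qquad\text{where}\quad K=\sum_{j\le n}\lambda_j+(n\Psi_n)^{1/2}. \tag{1.2}$$

**Remark 1.** Since $\|\Sigma\|_F\le K\le(2n)^{1/2}\|\Sigma\|_F$, the gain over the classical rate is a factor of order between $n^{1/2}$ and $n$. Thus testing, unlike worst-case estimation, benefits from quantum access however large $p$ is. The classical rate depends on $\Sigma$ only through $\|\Sigma\|_F$. The quantum rate treats the $n$ leading eigenvalues differently from the others.

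Section 2 defines the model and gives the lower bound. Section 3 attains (1.2) when a bound on the covariance matrix is known, and Section 4 attains it when the covariance matrices are unknown. Section 5 gives examples and Section 6 concludes. All proofs are in Appendices A to C.

## 2. Limits of Quantum Tests

### 2.1. The Query Model

A *row* is a pair $x=(x_1,x_2)$ of independent observations from $\pi_1$ and $\pi_2$. We write $d=x_1-x_2$, which has mean $\mu$ and covariance matrix $\Sigma$. An *$n$-query test* reads $n$ i.i.d. *pilot* rows classically. It then makes $n$ quantum queries to a table of $M$ further i.i.d. rows $x^{(1)},\dots,x^{(M)}$.

Formally, the test works on $\mathbb C^M\otimes\mathcal H$ for a finite-dimensional Hilbert space $\mathcal H$. Let $e_\omega=|\omega\rangle\langle\omega|\otimes I$. The states are
$$\psi_t=U_tO_t\psi_{t-1},\qquad O_t=\sum_{\omega=1}^M|\omega\rangle\langle\omega|\otimes V_{t\omega}(x^{(\omega)}),\qquad t=1,\dots,n.$$
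Here $\psi_0$ is a unit vector, the $U_t$ are unitary, and the $V_{t\omega}$ are measurable maps into the unitaries of $\mathcal H$. The test rejects with probability $\langle\psi_n,\Pi\psi_n\rangle$, where $0\le\Pi\le I$. All of $\psi_0,U_t,V_{t\omega},\Pi$ may depend measurably on the pilot rows.

This is the string oracle with i.i.d. entries; see Belovs (2019). The usual oracle, which writes a row into a register at any finite precision, is a special case. So are controlled queries, intermediate measurements and classical tests. Conversely, two calls to the usual oracle implement $O_t$ up to rounding.

### 2.2. Curvature of the Power Function and the Lower Bound

We first consider rows with a single standard Gaussian distribution and an unknown shift.

**Theorem 1.** *Let the rows be i.i.d. $N_q(\theta,I_q)$, and let $\varphi(\theta)$ be the rejection probability of an $n$-query test. There is an absolute constant $C$ such that, for all $n,M,q,\theta$ and all symmetric matrices $T$,*
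$$\big|\operatorname{tr}\{T\nabla^2\varphi(\theta)\}\big|\le C\big(n^2\|T\|+n^{3/2}\|T\|_F\big).$$

For a classical test the corresponding bound is $Cn\|T\|_F$. Integrating Theorem 1 along a Gaussian prior gives the following result.

**Theorem 2.** *Let $\alpha,\beta>0$ with $\alpha+\beta<1$. There is $c=c(\alpha,\beta)>0$ such that the following holds for all $n,M,p,\Sigma_1,\Sigma_2$. For the populations $N_p(\mu_i,\Sigma_i)$, no $n$-query test has both size at most $\alpha$ and power at least $1-\beta$ whenever $\|\mu\|^2\ge c\rho_n(\Sigma)$. This is so even if $\Sigma_1$ and $\Sigma_2$ are known.*

The proof of Theorem 1 uses the Hoeffding decomposition of the state. This is a form of the recording method of Zhandry (2019) and Hamoudi and Magniez (2023), and we combine it with the hybrid argument of Bennett et al. (1997). The passage from second derivatives to indistinguishability follows Raz and Tal (2019) and Chattopadhyay et al. (2019).

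## 3. Test Procedure for a Known Covariance Bound

### 3.1. A Quantum Test for a Vector Mean

Both of our procedures use the quantum computer only through the following result.

**Proposition 1.** *For $\gamma\in(0,1/2)$ there is $L=L(\gamma)$ with the following property. Let $n\ge L$ and $M\ge n^2$, and let $f$ be a measurable vector-valued function of a row. There is a procedure making at most $n/2$ queries which, whenever $\operatorname{tr}\operatorname{Var}\{f(x)\}\le1$,*

- *rejects with probability at most $\gamma$ if $Ef(x)=0$;*
- *rejects with probability at least $1-\gamma$ if $\|Ef(x)\|\ge L/n$.*

The scalar case is essentially that of Kothari and O'Donnell (2023). We prove the vector case by the two-reflection argument of Lee et al. (2011).

Given matrices $W_1,W_2$ and numbers $t_1,t_2\ge0$ computed from the pilot rows, our tests take the form
$$\text{reject }H_0\iff\text{Proposition 1 rejects for }f(x)=t_l^{-1/2}W_ld\ \text{ for }l=1\text{ or }2. \tag{3.1}$$
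An index with $t_l=0$ is skipped.

### 3.2. Test Procedure

In this subsection $\Sigma$ need only be a known upper bound for $\operatorname{Var}(d)$. Let $\bar d$ be the mean of the $n$ pilot differences, and set
$$W_1=H_n^T,\qquad W_2=\bar d^{\,T}(I-H_nH_n^T),\qquad t_l=\operatorname{tr}(W_l\Sigma W_l^T). \tag{3.2}$$
The first component examines the leading eigenspace directly. The second follows the two-phase scheme of Canonne, Kothari and O'Donnell (2025), in which a classical sample selects the function whose mean is tested. As in Aoshima and Yata (2018), the leading eigenspace is removed from it.

**Theorem 3.** *For $\alpha,\beta\in(0,1)$ there are $\gamma$ and $C$, depending only on $\alpha,\beta$, such that the following holds for $n\ge C$ and $M\ge n^2$. For all populations with $\operatorname{Var}(d)\preceq\Sigma$, the test (3.1) with (3.2) has size at most $\alpha$. It has power at least $1-\beta$ whenever $\|\mu\|^2\ge C\rho_n(\Sigma)$.*

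## 4. Test Procedure Using Estimated Eigenstructures

We now let $\Sigma=\operatorname{Var}(d)$ be unknown, and assume for a known $\kappa\ge3$:

**(A-i)** $\ E\{u^T(d-\mu)\}^4\le\kappa(u^T\Sigma u)^2$ for all $u\in\mathbb R^p$.

Gaussian populations satisfy (A-i) with $\kappa=3$. We make no assumption on the eigenvalues.

### 4.1. Estimation of the Leading Eigenstructure

Sample eigenvectors need not estimate the directions that matter here. Suppose that $p=n^5$, $\lambda_1=n^3$ and $\lambda_j=1$ for $2\le j\le p$. Then $\rho_n(\Sigma)\asymp n$, whereas $\|\Sigma\|_F/n^{3/2}\asymp n^{3/2}$ and $\operatorname{tr}\Sigma/n^2\asymp n^3$. So the spike calls for separate treatment. Yet for Gaussian data the first sample eigenvector is asymptotically orthogonal to $h_1$ (Aoshima and Yata (2018), Proposition 2). We therefore use an oblique projection built from the cross-data matrix of Yata and Aoshima (2010).

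Let $\ell=\ell(\kappa,\gamma)$ be the integer fixed in Appendix C, and put
$$k=\lfloor n/(11\ell^3)\rfloor,\quad m_1=\ell k,\quad m_2=\ell m_1,\quad m_3=\ell(m_1+m_2),\quad m_4=k.$$
Two pilot rows give a centered vector $(d-d')/\sqrt2$. From disjoint pilot rows, form $p\times m_i$ matrices $Z_i$ of such vectors for $i=1,\dots,4$, and the mean $\bar d$ of $k$ further differences. This uses at most $n$ rows. Let $S_i=Z_iZ_i^T/m_i$ and
$$R=Z_1(Z_2^TZ_1)^{+}Z_2^T,$$
where $+$ denotes the Moore–Penrose inverse.

Next we factorize $R$. Let $\mathcal E$ be the span of the columns of $Z_1$ and $Z_2$. Let the columns of $J$ be a basis of $\mathcal E$ with $J^TS_3J=I$; if there is no such basis, the test accepts $H_0$. The row and column spaces of $R$ lie in $\mathcal E$, so $R=JR_0J^T$ for a unique $R_0$. From the singular value decomposition $R_0=\Gamma_1\Delta\Gamma_2^T$, define
$$A=\Delta^{1/2}\Gamma_1^TJ^T,\qquad B=\Delta^{1/2}\Gamma_2^TJ^T,\qquad\text{so that}\quad R=A^TB.$$

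**Proposition 2.** *Assume (A-i) and $k\ge1$. With probability at least $1-6\gamma$, the basis $J$ exists and*
$$\|\Sigma^{1/2}(I-R)\Sigma^{1/2}\|_F^2\le C'K^2/n,\qquad \operatorname{tr}(A\Sigma A^T)+\operatorname{tr}(B\Sigma B^T)\le C'K,$$
*where $C'$ depends only on $\kappa$ and $\gamma$.*

The matrix $\Sigma^{1/2}R\Sigma^{1/2}$ is a two-sided sketch of $\Sigma$. The first inequality adapts the analysis of such sketches by Clarkson and Woodruff (2009) and Tropp et al. (2017) to (A-i).

### 4.2. Test Procedure

We use (3.1) with
$$W_1=\begin{pmatrix}A\\B\end{pmatrix},\qquad W_2=v^T,\quad v=(I-R)\bar d,\qquad t_l=2\operatorname{tr}(W_lS_4W_l^T). \tag{4.1}$$

**Theorem 4.** *For $\alpha,\beta\in(0,1)$ and $\kappa\ge3$ there are $\gamma$ and $C$, depending only on $\alpha,\beta,\kappa$, such that the following holds for $n\ge C$ and $M\ge n^2$. For all populations satisfying (A-i), the test (3.1) with (4.1) has size at most $\alpha$. It has power at least $1-\beta$ whenever $\|\mu\|^2\ge C\rho_n(\Sigma)$.*

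By Theorem 2, this one test is optimal up to a constant for every pair of Gaussian covariance matrices.

## 5. Examples

We fix $\alpha=\beta=1/3$ and let the table be as large as the test requires.

**Corollary 1.** *For $0<\varepsilon\le1$, the number of queries needed to test $\mu=0$ against $\|\mu\|\ge\varepsilon$ in $N_p(\mu,I_p)$ is of order $\min\{p^{1/2}/\varepsilon,\ p^{1/3}/\varepsilon^{4/3}\}$.*

Thus the order conjectured by Canonne, Kothari and O'Donnell (2025) for discrete distributions is the exact order in the Gaussian model. Corollary 1 makes no claim about the discrete problem.

Next let $\lambda_j=j^{-a}$ with $a>1/2$ and $p\ge n\ge2$. The classical rate is $n^{-1}$ for every such $a$, whereas (1.2) gives
$$\rho_n(\Sigma)\asymp n^{-1-a}\ \ (a<1),\qquad n^{-2}\log n\ \ (a=1),\qquad n^{-2}\ \ (a>1).$$

Finally, let a row be a sequence of independent $N(\theta_j,1)$ variables with $\sum_jj^{2s}\theta_j^2\le1$, where $s>0$. The classical squared separation rate for testing $\theta=0$ is $n^{-4s/(4s+1)}$ (Ingster and Suslina (2003)).

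**Corollary 2.** *With $n$ quantum queries, the optimal order of $\|\theta\|^2$ in this model is $r_n=n^{-6s/(4s+1)}$ for $s\le1/2$, and $r_n=n^{-4s/(2s+1)}$ for $s\ge1/2$.*

## 6. Conclusion

The quantum separation rate for two-sample mean tests is (1.2), without logarithmic factors. The $n$ leading eigenvalues enter through their sum, and the others through their sum of squares. Under bounded kurtosis, ignorance of the covariance matrices costs only a constant. Our results count queries rather than gates, and the upper bounds require a table of at least $n^2$ rows.

## Appendix A. Proofs for Section 2

Translating or rotating the rows turns an $n$-query test into another one. For Theorem 1 we may therefore take $\theta=0$ and $T=\operatorname{diag}(\tau_1,\dots,\tau_q)$. Until the last step of its proof, we fix the pilot rows.

The table is $z=(z_1,\dots,z_M)$ with i.i.d. $N_q(0,I_q)$ rows, and $\psi_t$ is a function of $z$. We write $|\psi|$ for the pointwise norm and $\|\psi\|^2=E|\psi|^2$. For scalar variables, $\|\cdot\|_r$ is the $L^r$ norm. All functions below have moments of every order.

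Let $E_\omega$ integrate out $z_\omega$, and let $Q_\omega=I-E_\omega$. For $D\subset\{1,\dots,M\}$, let
$$P_D=\prod_{\omega\in D}Q_\omega\prod_{\omega\notin D}E_\omega .$$
These are mutually orthogonal projections summing to $I$, and $\psi_D=P_D\psi$ depends only on $z_D$. They commute with $U_t$, $\Pi$ and $e_\omega$, as does multiplication by a scalar function of $z$. If $f$ depends only on $z_{D'}$ with $D'\subset D$, then
$$\Big(\prod_{\omega\in D'}Q_\omega\Big)(f\psi_D)=P_D(f\psi_D). \tag{A.1}$$
Indeed, $f\psi_D$ depends only on $z_D$ and is annihilated by $E_\omega$ for $\omega\in D\setminus D'$.

**Lemma A.1.** *Let $\psi=\psi_t$ with $t\le n$. Then $\psi_D=0$ for $|D|>t$. If $w_k\ge0$ is a symmetric function of $k$ rows for $k=0,\dots,n$, then*
$$\sum_DE\{w_{|D|}(z_D)|\psi_D|^2\}\le9\max_{k\le n}\|w_k\|_n .$$

*Proof.* Fix $k$, a table $z$ and points $\xi_1,\dots,\xi_k\in\mathbb R^q$. Let $\iota$ be an injection from a set $S\subset\{1,\dots,k\}$ into $\{1,\dots,M\}$. For $S'\subset S$, let $z^{\iota,S'}$ be $z$ with row $\iota(j)$ replaced by $\xi_j$ for each $j\in S'$. Put
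$$v_t(\iota)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\psi_t(z^{\iota,S'}),$$
and let $\iota-j$ be the restriction of $\iota$ to $S\setminus\{j\}$.

On the range of $e_{\iota(j)}$, the query acts by $V_{t\iota(j)}(\xi_j)$ on the terms with $j\in S'$, and by $V_{t\iota(j)}(z_{\iota(j)})$ on the others. In $v_{t-1}(\iota)$, the latter terms sum to $-v_{t-1}(\iota-j)$. Hence
$$U_t^{-1}v_t(\iota)=O_t(z^{\iota,S})v_{t-1}(\iota)+\sum_{j\in S}\{V_{t\iota(j)}(\xi_j)-V_{t\iota(j)}(z_{\iota(j)})\}\,e_{\iota(j)}v_{t-1}(\iota-j).$$
The summands over $j$ are orthogonal. Let $N_{t,i}^2$ be the sum of $|v_t(\iota)|^2$ over all $(S,\iota)$ with $|S|=i$. A set of size $i-1$ can be extended in $k-i+1$ ways, and $\sum_\omega e_\omega=I$. Therefore
$$N_{t,i}\le N_{t-1,i}+2(k-i+1)^{1/2}N_{t-1,i-1}.$$
Since $N_{t,0}=1$ and $N_{0,i}=0$ for $i\ge1$, induction gives $N_{t,k}\le2^k\binom tk(k!)^{1/2}$.

For $|S|=k$, the average of $v_t(\iota)$ over $z$ is $\psi_D$ evaluated at $z_{\iota(j)}=\xi_j$, where $D=\iota(S)$. Apply Jensen's inequality, multiply by a symmetric $w(\xi)\ge0$, and integrate over standard Gaussian $\xi$. Each $D$ occurs $k!$ times, so
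$$\sum_{|D|=k}E\{w(z_D)|\psi_D|^2\}\le4^k\binom tk^2Ew.$$
This proves the first claim. For the second, use $\sum_DE|\psi_D|^2=1$ and Hölder's inequality. The sum in the lemma is at most
$$\Big[\sum_DE\{w_{|D|}^n|\psi_D|^2\}\Big]^{1/n}\le\Big[\sum_k4^k\binom nk^2\Big]^{1/n}\max_k\|w_k\|_n\le9\max_k\|w_k\|_n.\qquad\square$$

**Lemma A.2.** *Let $s_1,\dots,s_r$ be orthonormal polynomials of one row with mean zero. Define the operators $b_{\omega j}=E_\omega s_j(z_\omega)$ and $\mathsf B_j=\sum_\omega b_{\omega j}$. Then $\sum_j\|\mathsf B_j\psi_t\|^2\le4t^2$.*

*Proof.* By Bessel's inequality,
$$\sum_j\|b_{\omega j}\psi\|^2\le\|Q_\omega\psi\|^2\le\|\psi\|^2. \tag{A.2}$$
Write $V_\omega=V_{t\omega}(z_\omega)$. It commutes with $b_{\omega'j}$ for $\omega'\ne\omega$, so $[\mathsf B_j,O_t]=\sum_\omega e_\omega[b_{\omega j},V_\omega]$. Hence
$$\sum_j\|[\mathsf B_j,O_t]\psi\|^2\le4\sum_\omega\|e_\omega\psi\|^2=4\|\psi\|^2.$$
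Thus $(\sum_j\|\mathsf B_j\psi_t\|^2)^{1/2}$ starts at $0$ and grows by at most $2$ per query. $\square$

Let $F(z)=\langle\psi_n(z),\Pi\psi_n(z)\rangle$ be the rejection probability given the table.

**Lemma A.3.** *If $s$ is a polynomial of one row with mean zero, then*
$$\Big|E\Big\{F\sum_\omega s(z_\omega)\Big\}\Big|\le4n\|s\|_2+3\max_{k\le n}\Big\|\sum_{i\le k}s(g_i)\Big\|_{2n},$$
*where the $g_i$ are i.i.d. $N_q(0,I_q)$.*

*Proof.* Let $s_\omega$ denote multiplication by $s(z_\omega)$. Since $E_\omega s_\omega E_\omega=0$,
$$s_\omega=E_\omega s_\omega+s_\omega E_\omega+Q_\omega s_\omega Q_\omega. \tag{A.3}$$
The first two operators are adjoint to each other. By Lemma A.2 they contribute at most $4n\|s\|_2$ to $\langle\Pi\psi_n,\sum_\omega s_\omega\psi_n\rangle$. With $\psi=\psi_n$, (A.1) gives
$$\sum_\omega Q_\omega s_\omega Q_\omega\psi=\sum_DP_D\Big(\sum_{\omega\in D}s(z_\omega)\psi_D\Big). \tag{A.4}$$
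The terms on the right are orthogonal. Lemma A.1 with $w_k=\{\sum_{i\le k}s(g_i)\}^2$ completes the proof. $\square$

**Proof of Theorem 1.** Put $\eta=n\|T\|+n^{1/2}\|T\|_F$, so that the claimed bound is $Cn\eta$. The constant $C$ may change from line to line. Let $s(g)=g^TTg-\operatorname{tr}T$. The standard moment bounds for Gaussian quadratic forms and norms give
$$\|s(g)\|_{2n}\le C\eta,\qquad\big\|\,|Tg|^2\big\|_n\le C(\|T\|_F^2+n\|T\|^2)\le C\eta^2/n. \tag{A.5}$$

Let $\varphi_0$ be the power function with the pilot rows fixed. Differentiating the Gaussian density gives
$$\operatorname{tr}\{T\nabla^2\varphi_0(0)\}=E\Big\{F\sum_\omega s(z_\omega)\Big\}+E(FY),\qquad Y=\sum_{\omega\ne\omega'}z_\omega^TTz_{\omega'}.$$
The first term is at most $Cn\eta$ in absolute value, by Lemma A.3 and (A.5).

For the second term, define
$$b_{\omega j}=E_\omega z_{\omega j},\qquad c_{\omega j}=Q_\omega z_{\omega j}Q_\omega,\qquad a_{\omega j}=b_{\omega j}+c_{\omega j}=z_{\omega j}Q_\omega .$$
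By (A.3), $z_{\omega j}=b_{\omega j}+b_{\omega j}^*+c_{\omega j}$. Operators attached to different rows commute, so expanding the products gives
$$Y=\mathsf L+\mathsf L^*-\mathsf C+2\sum_j\tau_j\sum_{\omega\ne\omega'}b_{\omega j}^*b_{\omega'j}, \tag{A.6}$$
where
$$\mathsf L=\sum_j\tau_j\sum_{\omega\ne\omega'}a_{\omega j}a_{\omega'j},\qquad\mathsf C=\sum_j\tau_j\sum_{\omega\ne\omega'}c_{\omega j}c_{\omega'j}.$$
We bound the contribution of each term to $E(FY)=\langle\psi_n,\Pi Y\psi_n\rangle$.

*Step 1: the last term of (A.6).* Write the inner sum as the full double sum minus its diagonal. By Lemma A.2, (A.2) and $\sum_\omega\|Q_\omega\psi_n\|^2=\sum_D|D|\,\|P_D\psi_n\|^2\le n$, the contribution is at most
$$2\|T\|\Big(\sum_j\|\mathsf B_j\psi_n\|^2+\sum_{\omega,j}\|b_{\omega j}\psi_n\|^2\Big)\le2\|T\|(4n^2+n).$$

*Step 2: the term $\mathsf C$.* Let $Y_D=\sum_{\omega\ne\omega'\in D}z_\omega^TTz_{\omega'}$. By (A.1), $\mathsf C\psi=\sum_DP_D(Y_D\psi_D)$. For $|D|=k\ge1$,
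$$Y_D=k\,s\Big(k^{-1/2}\sum_{\omega\in D}z_\omega\Big)-\sum_{\omega\in D}s(z_\omega),$$
so $\|Y_D\|_{2n}\le Ck\eta$. Lemma A.1 yields $\|\mathsf C\psi_n\|\le Cn\eta$.

*Step 3: the terms $\mathsf L$ and $\mathsf L^*$.* As $\Pi$ commutes with $\mathsf L$, they contribute at most $2\|\mathsf L\psi_n\|$. Let $\mathsf A_j=\sum_\omega a_{\omega j}$ and $\psi=\psi_{t-1}$. With $V_\omega$ as in Lemma A.2,
$$[\mathsf L,O_t]=2\sum_\omega e_\omega\sum_j\tau_j[a_{\omega j},V_\omega](\mathsf A_j-a_{\omega j}),\qquad[a_{\omega j},V_\omega]=V_\omega z_{\omega j}E_\omega-z_{\omega j}E_\omega V_\omega .$$
In both terms of the last commutator, $z_{\omega j}$ multiplies a function that does not depend on $z_\omega$. For any functions $\xi_j$ we have $\|\sum_jz_{\omega j}E_\omega\xi_j\|^2=\sum_j\|E_\omega\xi_j\|^2$. Therefore
$$\begin{aligned}\|[\mathsf L,O_t]\psi\|^2&\le16\sum_{\omega,j}\tau_j^2\|e_\omega(\mathsf A_j-a_{\omega j})\psi\|^2\\&\le32\sum_j\tau_j^2\|\mathsf A_j\psi\|^2+32\sum_\omega E\{|Tz_\omega|^2|Q_\omega\psi|^2\}.\end{aligned}$$
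Since $\mathsf A_j=\mathsf B_j+\sum_\omega c_{\omega j}$, Lemma A.2 and (A.4) give
$$\sum_j\tau_j^2\|\mathsf A_j\psi\|^2\le8n^2\|T\|^2+2\sum_DE\Big\{\Big|T\sum_{\omega\in D}z_\omega\Big|^2|\psi_D|^2\Big\}.$$
The components $\psi_D$ with $D\ni\omega$ remain orthogonal under a weight that depends only on $z_\omega$. Hence
$$\sum_\omega E\{|Tz_\omega|^2|Q_\omega\psi|^2\}=\sum_DE\Big\{\sum_{\omega\in D}|Tz_\omega|^2|\psi_D|^2\Big\}.$$
By Lemma A.1 and (A.5), each of the two sums over $D$ is at most $9n\||Tg|^2\|_n\le C\eta^2$. Thus $\|[\mathsf L,O_t]\psi_{t-1}\|\le C\eta$. Since $\mathsf L\psi_0=0$ and $\mathsf L$ commutes with $U_t$, we obtain $\|\mathsf L\psi_n\|\le Cn\eta$.

Steps 1 to 3 show that $|\operatorname{tr}\{T\nabla^2\varphi_0(0)\}|\le Cn\eta$, uniformly in the pilot rows.

*Step 4: the pilot rows.* Let $y\sim N_q(0,nI_q)$ be their sum. Then
$$\operatorname{tr}\{T\nabla^2\varphi(0)\}=E\big[\varphi_0(0)(y^TTy-n\operatorname{tr}T)+2y^TT\nabla\varphi_0(0)+\operatorname{tr}\{T\nabla^2\varphi_0(0)\}\big].$$
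The first term contributes at most $\sqrt2\,n\|T\|_F$. Lemma A.3 applied to linear functions gives $|\nabla\varphi_0(0)|\le9n$, so the second contributes at most $18n^{3/2}\|T\|_F$. The third was bounded above. $\square$

**Proof of Theorem 2.** Represent a row as $x_i=\Sigma_i^{1/2}z_i$, $i=1,2$, with $(z_1,z_2)\sim N_{2p}(\theta,I_{2p})$. A test based on the $x$'s is then a test of the kind in Theorem 1. Suppose that it has the stated size and power.

For $\delta\in(0,1)$ and $j\le p$, set
$$\tau_j=\delta/n^2\quad(j\le n),\qquad\tau_j=\delta\lambda_j/(nK)\quad(j>n).$$
We have $\lambda_j\le K/n$ for $j>n$, and $n\Psi_n\le K^2$. Hence $\max_j\tau_j\le\delta/n^2$ and $\sum_j\tau_j^2\le2\delta^2/n^3$. Write $K=K_1+K_2$ for the two terms in (1.2). Then $\sum_j\tau_j\lambda_j=\delta n^{-2}(K_1+K_2^2/K)$, so that
$$\delta\rho_n(\Sigma)/2\le\sum_j\tau_j\lambda_j\le\delta\rho_n(\Sigma). \tag{A.7}$$

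Let $\vartheta=\sum_j\tau_j^{1/2}g_jh_j$ with i.i.d. $N(0,1)$ variables $g_j$, and take
$$\theta=\big(\Sigma_1^{1/2}\Sigma^{-1/2}\vartheta,\ -\Sigma_2^{1/2}\Sigma^{-1/2}\vartheta\big).$$
The map $\vartheta\mapsto\theta$ is an isometry, so $T=\operatorname{Var}(\theta)$ has nonzero eigenvalues $\tau_j$. Also $\mu=\Sigma^{1/2}\vartheta$. Gaussian integration by parts gives
$$\frac{d}{du}E\varphi(u^{1/2}\theta)=\tfrac12E\operatorname{tr}\{T\nabla^2\varphi(u^{1/2}\theta)\}.$$
By Theorem 1, $E\varphi(\theta)\le\alpha+C\delta$.

For nonnegative weights $a_j$ summing to one and $u>0$, Chernoff's bound gives
$$P\Big(\sum_ja_jg_j^2\le u\Big)\le e^{1/2}\prod_j(1+a_j/u)^{-1/2}\le(eu)^{1/2}.$$
Apply this to $\|\mu\|^2=\sum_j\tau_j\lambda_jg_j^2$ and use (A.7). We obtain $E\varphi(\theta)\ge1-\beta-(2ec/\delta)^{1/2}$. Choosing first $\delta$ and then $c$ small gives a contradiction. $\square$

## Appendix B. Proofs for Section 3

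**Proof of Proposition 1.** Let $y_\omega=\gamma^{1/2}f(x^{(\omega)})/2\in\mathbb R^r$, and let $\bar y$ be their mean over the table. By Markov's inequality and $M\ge n^2$, with probability at least $1-\gamma/2$,
$$\|\bar y-Ey_1\|\le1/n\qquad\text{and}\qquad M^{-1}\sum_\omega\|y_\omega-\bar y\|^2\le1.$$
Fix such a table.

We work on $\mathbb C^M\otimes\mathbb C^{1+r}$. Let $u=M^{-1/2}\sum_\omega|\omega\rangle$ and $\psi_0=u\otimes(1,0)$. Let $P_1$ project onto the span of the vectors $|\omega\rangle\otimes(1,y_\omega)$. Let $P_2$ project onto $\mathbb C\psi_0\oplus\{u^\perp\otimes(0\oplus\mathbb C^r)\}$. The unitary $U=(2P_2-I)(2P_1-I)$ costs one query.

Put $\bar U=N^{-1}\sum_{t=0}^{N-1}U^t$. Prepare a counter in uniform superposition over $t$, apply $U^t$ to $\psi_0$, and measure whether the counter is still uniform. This uses $N-1$ queries and succeeds with probability $\|\bar U\psi_0\|^2$. Hoeffding's inequality shows that some number $r_0=r_0(\gamma)$ of repetitions distinguishes a success probability at least $1/12$ from one at most $1/100$, with error at most $\gamma/2$. Take $N=\lfloor n/(2r_0)\rfloor$, and reject if the repetitions indicate the smaller probability.

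Suppose that $Ef(x)=0$, so $\|\bar y\|\le1/n$. The vector $w=M^{-1/2}\sum_\omega|\omega\rangle\otimes(1,y_\omega)$ satisfies
$$P_1w=w,\qquad(I-P_2)w=u\otimes(0,\bar y),\qquad\langle\psi_0,w\rangle=1,\qquad\|w\|^2\le3.$$
Hence $\|Uw-w\|=2\|\bar y\|$, and $\|\bar U^*w-w\|\le N\|\bar y\|\le1/2$. It follows that $|\langle\bar U\psi_0,w\rangle|\ge1/2$, and so $\|\bar U\psi_0\|^2\ge1/12$.

Suppose next that $\|Ef(x)\|\ge L/n$. For $L$ large we have $N\ge20$ and $N\|\bar y\|\ge30$. With $e=\bar y/\|\bar y\|$, the vector $w'=M^{-1/2}\sum_\omega|\omega\rangle\otimes(e^Ty_\omega,-e)$ satisfies
$$P_1w'=0,\qquad P_2w'=\|\bar y\|\psi_0,\qquad\|w'\|^2\le2+\|\bar y\|^2.$$
Thus $(I-U)w'=2\|\bar y\|\psi_0$, and
$$\|\bar U\psi_0\|=\frac{\|(I-U^N)w'\|}{2N\|\bar y\|}\le\frac{\sqrt2}{N\|\bar y\|}+\frac1N\le\frac1{10}.\qquad\square$$

**Proof of Theorem 3.** Take $\gamma=\min(\alpha,\beta)/3$. Given the pilot rows, Proposition 1 applies to both components. The size is therefore at most $2\gamma$. For the power, it suffices to show that $\|W_l\mu\|^2/t_l\ge L^2/n^2$ for some $l$, with probability at least $1-2\gamma$. Let $\|\mu\|^2\ge CK/n^2$ with $C\ge1$.

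If $\|W_1\mu\|^2\ge\|\mu\|^2/2$, then $\|W_1\mu\|^2/t_1\ge\|\mu\|^2/(2K)\ge C/(2n^2)$.

Otherwise $\mu_*=(I-H_nH_n^T)\mu$ satisfies $\|\mu_*\|^2\ge\|\mu\|^2/2$. The variable $W_2\mu=\mu_*^T\bar d$ has mean $\|\mu_*\|^2$ and variance at most $\lambda_{n+1}\|\mu_*\|^2/n\le K\|\mu_*\|^2/n^2$. By Chebyshev's inequality, $W_2\mu\ge\|\mu\|^2/4$ with probability at least $1-8/C$. Moreover,
$$Et_2\le\lambda_{n+1}\|\mu\|^2+\Psi_n/n\le K\|\mu\|^2+K^2/n^2\le2K\|\mu\|^2.$$
For $C\ge8/\gamma$, Markov's inequality now gives $(W_2\mu)^2/t_2\ge\gamma C/(32n^2)$ with probability at least $1-2\gamma$. It remains to take $C$ large. $\square$

## Appendix C. Proofs for Sections 4 and 5

Write $Z_i=\Sigma^{1/2}G_i$. The columns of the $G_i$ are independent copies of a vector $g$ with $Egg^T=I$. By (A-i) and $\kappa\ge3$, they satisfy $E(u^Tg)^4\le\kappa\|u\|^4$.

We use Theorem 3.1 in the arXiv version of Oliveira (2016). For $m$ i.i.d. copies of such a vector in $\mathbb R^r$, with probability at least $1-\gamma$,
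$$\lambda_{\min}\Big(m^{-1}\sum_{i\le m}g_ig_i^T\Big)\ge1-C_0\big[\kappa\{r+2\log(2/\gamma)\}/m\big]^{1/2}, \tag{C.1}$$
where $C_0$ is an absolute constant. Fix an integer $\ell\ge4\kappa$ such that the right side is at least $1/2$ whenever $r\ge1$ and $m\ge\ell r$.

**Lemma C.1.** *Let $Q$ be a fixed $p\times r$ matrix with orthonormal columns. Let $G$ consist of $m\ge\ell r$ independent copies of $g$. With probability at least $1-2\gamma$, $G^TQ$ has rank $r$ and*
$$\|\Sigma-Q(G^TQ)^+G^T\Sigma\|_F^2\le(2/\gamma)\|(I-QQ^T)\Sigma\|_F^2 .$$

*Proof.* Put $X=(I-QQ^T)\Sigma$. By (C.1), $Q^TGG^TQ/m\succeq I/2$ with probability at least $1-\gamma$. On this event the matrix on the left equals $X-Q(G^TQ)^+G^TX$. Its two terms are orthogonal, and
$$\|(G^TQ)^+G^TX\|_F^2\le4\|Q^TGG^TX/m\|_F^2 .$$
Since $Q^TX=0$, the matrix $Q^TGG^TX/m$ is an average of centered i.i.d. terms. Its expected squared norm is at most
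$$m^{-1}E\|Q^Tg\|^2\|X^Tg\|^2\le\kappa r\|X\|_F^2/m\le\|X\|_F^2/4.$$
Markov's inequality completes the proof. $\square$

**Proof of Proposition 2.** Let $K_1=\sum_{j\le n}\lambda_j$. Since $\lambda_{k+1}\le K_1/k$,
$$k\Psi_k\le k\lambda_{k+1}K_1+k\Psi_n\le K_1^2+n\Psi_n\le K^2. \tag{C.2}$$

Apply Lemma C.1 with $(Q,G)=(H_k,G_1)$ and transpose. This gives a matrix whose columns lie in the range of $\Sigma G_1$ and whose squared distance from $\Sigma$ is at most $2\Psi_k/\gamma$. If $Q_1$ is an orthonormal basis of that range, then $\|(I-Q_1Q_1^T)\Sigma\|_F^2\le2\Psi_k/\gamma$.

Given $G_1$, apply the lemma again with $(Q,G)=(Q_1,G_2)$. We have $\Sigma G_1=Q_1X_1$ with $X_1$ of full row rank, and $G_2^TQ_1$ has full column rank. Hence
$$\hat\Sigma:=\Sigma^{1/2}R\Sigma^{1/2}=\Sigma G_1(G_2^T\Sigma G_1)^+G_2^T\Sigma=Q_1(G_2^TQ_1)^+G_2^T\Sigma .$$
So $\|\Sigma-\hat\Sigma\|_F^2\le4\Psi_k/\gamma^2$ with probability at least $1-4\gamma$. Together with (C.2) and $k\ge n/(22\ell^3)$, this is the first inequality.

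On the same event, $\hat\Sigma-\sum_{j\le k}\lambda_jh_jh_j^T$ has rank at most $2\ell k$ and Frobenius norm at most $(1+2/\gamma)\Psi_k^{1/2}$. By (C.2),
$$\|\hat\Sigma\|_*\le K+(2\ell)^{1/2}(1+2/\gamma)K. \tag{C.3}$$

Now condition on $Z_1$ and $Z_2$. Apply (C.1) to the projections of the columns of $G_3$ onto $\Sigma^{1/2}\mathcal E$. With probability at least $1-\gamma$, we have $u^TS_3u\ge u^T\Sigma u/2$ for all $u\in\mathcal E$. Then $J$ exists and $J^T\Sigma J\preceq2I$. As $S_3^{1/2}J$ has orthonormal columns,
$$\operatorname{tr}(A\Sigma A^T)+\operatorname{tr}(B\Sigma B^T)\le4\operatorname{tr}\Delta=4\|S_3^{1/2}RS_3^{1/2}\|_* .$$
Let $\hat\Sigma=\sum_j\sigma_ju_ju_j'^{\,T}$ be a singular value decomposition. Since $ES_3=\Sigma$, the Cauchy–Schwarz inequality gives
$$E\|S_3^{1/2}RS_3^{1/2}\|_*\le\sum_j\sigma_jE\big(\|S_3^{1/2}\Sigma^{-1/2}u_j\|\,\|S_3^{1/2}\Sigma^{-1/2}u_j'\|\big)\le\|\hat\Sigma\|_* .$$
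Markov's inequality and (C.3) give the second inequality. The total failure probability is at most $6\gamma$. $\square$

**Proof of Theorem 4.** Take $\gamma=\min(\alpha,\beta)/11$. Let $n$ be so large that $n\ge L$, $4\kappa/k\le\gamma$ and $2\kappa^{3/4}k^{-1/2}\le\gamma$. Put $t_l^\circ=\operatorname{tr}(W_l\Sigma W_l^T)$.

The matrix $Z_4$ is independent of $W_l$. Given $W_l$, the variable $t_l/2$ is an average of $k$ i.i.d. terms with mean $t_l^\circ$ and second moment at most $\kappa(t_l^\circ)^2$. By Chebyshev's inequality, for each $l$,
$$P(t_l^\circ\le t_l\le3t_l^\circ)\ge1-\gamma. \tag{C.4}$$
Proposition 1 now shows that the size is at most $4\gamma$.

For the power, let $\|\mu\|^2\ge CK/n^2$ with $C\ge1$. Condition on $Z_1,Z_2,Z_3$ satisfying Proposition 2. Below, $C_1,C_2,C_3$ depend only on $\kappa$ and $\gamma$.

*Case 1: $\|W_1\mu\|\ge\|\mu\|$.* Then $\|W_1\mu\|^2/t_1^\circ\ge\|\mu\|^2/(C'K)$.

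*Case 2: $\|A\mu\|^2+\|B\mu\|^2<\|\mu\|^2$.* Then $|\mu^TR\mu|\le\|A\mu\|\|B\mu\|\le\|\mu\|^2/2$. So $v^T\mu$ has mean $a=\mu^T(I-R)\mu\ge\|\mu\|^2/2$.

Whatever its variance, a normal variable with mean $a$ has density at most $\{(1-\gamma)a\sqrt{2\pi e}\}^{-1}$ on $[-\gamma a,\gamma a]$. It therefore falls in this interval with probability at most $\gamma$. The variable $v^T\mu$ is an average of $k$ i.i.d. terms whose standardized third absolute moment is at most $\kappa^{3/4}$. By the Berry–Esseen theorem,
$$P\big(|v^T\mu|\ge\gamma\|\mu\|^2/2\big)\ge1-2\gamma. \tag{C.5}$$

Next, $\lambda_1\le K$ and Proposition 2 give
$$\|\Sigma^{1/2}(I-R)\mu\|^2\le2\lambda_1\|\mu\|^2+2\operatorname{tr}(A\Sigma A^T)\|B\mu\|^2\le C_1K\|\mu\|^2 .$$
Since $K^2/n^2\le K\|\mu\|^2$,
$$Et_2^\circ=\|\Sigma^{1/2}(I-R)\mu\|^2+k^{-1}\|\Sigma^{1/2}(I-R)\Sigma^{1/2}\|_F^2\le C_2K\|\mu\|^2 .$$
By Markov's inequality and (C.5), $(W_2\mu)^2/t_2^\circ\ge\|\mu\|^2/(C_3K)$ with probability at least $1-3\gamma$.

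In either case, for $C$ large, (C.4) gives an index $l$ with $t_l\ge t_l^\circ$ and $\|W_l\mu\|^2/t_l\ge L^2/n^2$. Proposition 1 then leads to rejection. The failure probabilities add up to at most $6\gamma+3\gamma+\gamma+\gamma\le\beta$. $\square$

**Proofs of Corollaries 1 and 2.** From (1.2), $\rho_n(I_p)\asymp\min\{p/n^2,\ p^{1/2}/n^{3/2}\}$. Theorems 2 and 3 then give Corollary 1.

For Corollary 2, take $p=\lceil r_n^{-1/(2s)}\rceil$. Then $\rho_n(I_p)\asymp p^{-2s}\asymp r_n$, with constants depending on $s$. Since $\sum_{j>p}\theta_j^2\le p^{-2s}$, Theorem 3 applied to the first $p$ coordinates gives the upper bound.

For the lower bound, put the prior from the proof of Theorem 2, with $\Sigma=I_p$, on the first $p$ coordinates. The other coordinates are pure noise. We condition on them and absorb them into the test. By (A.7) and Markov's inequality, the prior violates $\sum_jj^{2s}\theta_j^2\le1$ with probability at most $\delta p^{2s}\rho_n(I_p)=O(\delta)$. The proof of Theorem 2 goes through with this additional error. $\square$
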